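\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dto}{\rightsquigarrow}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\conv}{conv}

\title{One Test per Criterion:\\ First-Best Multi-dimensional Test Design in a Fixed Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much accuracy must a principal give up when the agent she tests can manipulate many attributes at a known cost? We show that she need give up none. For any $k$ linear criteria, any voting rule that combines them, any dimension and any norm cost, there are $k$ pass/fail tests, offered in a fixed public order, that select exactly the qualified types. The mechanism uses no randomization, communication or adaptivity, and it does not depend on the distribution of types. Under unanimity, each agency applies a raised standard and \emph{waives} it if the agent looks weaker on a criterion still to be tested. Sequencing is essential: under unanimity and a smooth norm, criteria of rank $r$ require $r$ stages whatever the tests, and $O(r\log^2(2k/r))$ stages always suffice. For an arbitrary qualified region, $n$ tests confine all errors to a boundary layer of width $2^{2-n}$, and this rate is optimal. When the agent can choose between manipulation and investment, we find the optimal value over all mechanisms for convex regions and show that fixed orders approach it.
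\end{abstract}

\section{Introduction}

A bank has to meet several supervisory ratios, a merger needs the consent of several agencies, and a job candidate faces several interviewers. In each case the party under review can pay to look better than it is. With a single linear criterion this is easy to handle. The evaluator raises the threshold by the largest manipulation that is worth paying for. Every qualified participant can then afford to pass, and nobody else can.

With several criteria the same remedy rejects qualified participants, because someone who is close to several thresholds must pay for all of the raised standards. In the example of Section~\ref{sec:example} with ten criteria, fewer than one in four hundred qualified participants is selected. No single test does better without admitting unqualified ones.

\citet{cohen} and \citet{qs} ask how much of this loss can be recovered by arranging the tests in sequence. For two attributes and two half-plane tests, Qiu and Shan find that a fixed order is the best arrangement. It still rejects qualified types. They reach the first best only by tailoring the tests to the participant, through his report or through an earlier observation of his attributes.

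We therefore ask: what are the optimal tests and testing procedure for any number of criteria and attributes, and what does it take to reach the first best? We keep the framework of these papers. A principal (she) wants to select an agent (he) if and only if his true type is qualified. The agent values selection at one and pays for the total distance by which he moves his apparent type. We drop the requirement that each test be a half-space.

Our main result is that a fixed order with one test per criterion attains the first best (Theorem~\ref{thm:main}). Suppose the agent is qualified when his margins $f_1,\dots,f_k$ on the criteria are all nonnegative, with margins measured in units of manipulation cost. The $j$th agency passes him if and only if the attributes he presents to it satisfy
\[
f_j\ \ge\ \min\{1,f_{j+1},\dots,f_k\}.
\]
This is the usual raised standard, together with a waiver for an agent who looks at least as weak on some later criterion. The waivers make the cost of the whole procedure equal to the cost of the agent's single weakest criterion. Exactly the qualified types can afford it. Hence no mechanism does better, whether it randomizes, communicates or adapts. Among mechanisms that exclude unqualified types, this one is also the best for every type of agent. A related construction attains the first best under every other voting rule.

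Our second question is whether the principal can make do with fewer stages, for instance by merging agencies. With linearly independent criteria and a smooth norm, she cannot: $k$ stages are necessary, however complicated the tests are (Theorem~\ref{thm:stages}). For general criteria, the necessary number of stages is their rank, up to a polylogarithmic factor. A principal with many criteria but few attributes therefore needs few stages.

Fixed orders remain powerful beyond this setting. They reproduce every finite deterministic procedure with cheap talk or adaptive tests (Proposition~\ref{prop:talk}). They approach the optimum when the agent can both manipulate and invest (Theorem~\ref{thm:invest}), a case that Qiu and Shan propose for future work. They approximate an arbitrary qualified region at the optimal rate, with each added test halving the width of the layer in which errors occur (Theorem~\ref{thm:region}).

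All of these results rest on a characterization of the cost functions that a sequence of tests can generate. It lets us design the agent's continuation costs first and read off the tests afterwards.

\section{Model}\label{sec:model}

The agent privately knows his type $x\in X=\R^d$, which is drawn from a distribution $F$. Changing his apparent attributes from $x$ to $y$ costs $\|y-x\|$, where $\|\cdot\|$ is an arbitrary norm. Costs add up over successive changes. He receives one if selected and zero otherwise. Except in Section~\ref{sec:invest}, changes are \emph{manipulation}: they leave his true type unaltered. The norm is \emph{smooth} if it is differentiable away from the origin, as the Euclidean norm is. We write $B(y,\rho)$ for the closed ball with center $y$ and radius $\rho$.

The agent is \emph{qualified} if his true type lies in a closed set $H$. In the main case there are $k$ linear criteria $f_i(x)=w_i\cdot x-b_i\ge0$. We scale each $w_i$ to have dual norm one, so that raising $f_i$ by $t$ in the cheapest way costs $t$. A \emph{voting rule} is a nonempty family $\mathcal S$ of nonempty subsets of $\{1,\dots,k\}$, and
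\[
H=\bigcup_{S\in\mathcal S}\ \bigcap_{i\in S}\{f_i\ge0\}.
\]
Under \emph{unanimity}, $H$ is the polyhedron on which all $k$ criteria hold.

\paragraph{Fixed-order mechanisms.}
A \emph{test} is a nonempty closed subset of $X$. A \emph{fixed-order mechanism} is a publicly announced list of tests $(T_1,\dots,T_n)$. The agent may move before each test, and he is selected if and only if he passes all of them. His \emph{passing cost} is
\[
W(x)=\min\Big\{\sum_{j=1}^n\|x^j-x^{j-1}\|:\ x^0=x,\ x^j\in T_j\text{ for all }j\Big\}.
\]
He takes the tests when indifferent, so type $x$ is selected if and only if $W(x)\le1$. The mechanism \emph{implements} $H$ if $\{W\le1\}=H$. The principal may also reject everybody.

Tests given together amount to one test, their intersection. A simultaneous mechanism is thus the case $n=1$, and any grouping of agencies into $n$ rounds is a mechanism with $n$ tests.

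\paragraph{General mechanisms.}
As a benchmark we allow any procedure with finitely many rounds in which the principal exchanges messages with the agent, randomizes, observes the attributes he presents, and conditions on the history. The agent may move before the first observation, and he can secure a payoff of at least zero by never moving. A mechanism is \emph{feasible} if, when the agent responds optimally, it never selects an unqualified agent. The main program of \citet{qs} is
\begin{equation}\tag{$\mathcal P_I$}\label{eq:P}
\text{maximize the probability of selection over feasible mechanisms.}
\end{equation}
A mechanism that implements $H$ attains the \emph{first best}. It solves this program over all general mechanisms, for every $F$.

\section{An example and preliminary analysis}\label{sec:example}

Let the cost be Euclidean and let the criteria be $x_1\ge0$ and $x_2\ge0$. A single test is feasible only if the unit ball around each of its points is qualified. The best single test is therefore $\{x_1\ge1,\ x_2\ge1\}$. The qualified type $(0.1,0.3)$ is at distance $\sqrt{1.3}>1$ from it and is rejected.

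Giving the raised standards $x_1\ge1$ and $x_2\ge1$ one after the other does not help. A direct move to the coordinatewise maximum of a path costs no more than the path does. With $k$ such criteria and qualified types uniform on $[0,1]^k$, the share selected is $2^{-k}$ times the volume of the unit ball. This is $79\%$ for $k=2$ and $0.25\%$ for $k=10$.

Now let the first test be ``$x_1\ge1$ or $x_1\ge x_2$'', and keep $x_2\ge1$ as the second (Figure~\ref{fig}). Type $(0.1,0.3)$ moves to $(0.3,0.3)$ and then to $(0.3,1)$, at a total cost of $0.9$.

No unqualified type can pass at a cost of one or less. To see this, follow the quantity $\min\{1,x_1,x_2\}$ until the first test, and the quantity $\min\{1,x_2\}$ after it. The two agree whenever the first test is passed, and neither rises faster than the agent pays. For an unqualified type the quantity starts below zero, and it has to end at one.

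\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=2.7]
\fill[blue!12] (-0.35,-0.35)--(1,1)--(1,1.45)--(1.7,1.45)--(1.7,-0.35)--cycle;
\draw[->] (-0.35,0)--(1.8,0) node[right]{$x_1$};
\draw[->] (0,-0.35)--(0,1.5) node[above]{$x_2$};
\draw[blue,thick] (-0.35,-0.35)--(1,1)--(1,1.45);
\draw[red,thick,dashed] (-0.35,1)--(1.7,1) node[right]{$T_2:\ x_2\ge1$};
\node[blue] at (1.15,0.4) {$T_1$};
\fill (0.1,0.3) circle (0.018);
\node[above] at (0.1,0.31) {$x$};
\draw[very thick,->] (0.1,0.3)--(0.3,0.3)--(0.3,1);
\end{tikzpicture}
\caption{Two tests that implement the positive quadrant, and a cheapest path.}
\label{fig}
\end{figure}

\paragraph{Preliminary analysis.}
The first test in the example is the set on which two functions agree. We now show that every fixed-order mechanism can be described in this way.

\begin{definition}
Let $V\ge V'\ge0$ be $1$-Lipschitz functions on $X$. We say that $V$ \emph{descends to} $V'$, and write $V\dto V'$, if for every $x$ there is a $y$ with
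\begin{equation}\label{eq:descend}
V'(y)=V(y)=V(x)-\|y-x\|.
\end{equation}
A \emph{ladder} of length $n$ is a sequence $W_0\dto W_1\dto\cdots\dto W_n\equiv0$.
\end{definition}

\begin{lemma}\label{lem:ladder}
Let $V'\ge0$ be $1$-Lipschitz, and consider the equation
\begin{equation}\label{eq:bellman}
V(x)=\min_{y\in T}\{\|y-x\|+V'(y)\}\qquad\text{for all }x.
\end{equation}
\begin{enumerate}[(a)]
\item If \eqref{eq:bellman} holds for a test $T$, then $V\dto V'$, and $V=V'$ on $T$. Every minimizer $y$ satisfies \eqref{eq:descend}.
\item If $V\dto V'$, then \eqref{eq:bellman} holds for the test $T=\{V=V'\}$.
\end{enumerate}
Consequently, $W$ is the passing cost of a mechanism with $n$ tests if and only if $W=W_0$ for some ladder of length $n$.
\end{lemma}

\begin{proof}
(a) $V$ is a minimum of $1$-Lipschitz functions, so it is $1$-Lipschitz. Since $V'$ is $1$-Lipschitz, $V\ge V'$. Taking $y=x$ gives equality on $T$. Hence a minimizer satisfies \eqref{eq:descend}.

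(b) For $y\in T$ we have $\|y-x\|+V'(y)=\|y-x\|+V(y)\ge V(x)$. The point in \eqref{eq:descend} lies in $T$ and gives equality.

The last claim follows by backward induction, with $W_j$ the cost of passing $T_{j+1},\dots,T_n$.
\end{proof}

If $y$ satisfies \eqref{eq:descend}, the Lipschitz bound forces $V$ to fall at unit rate along the whole segment from $x$ to $y$. The intermediate value theorem then gives a \emph{stopping rule}:
\begin{equation}\label{eq:stop}
\begin{gathered}
\text{if $V\dto V'$, $G$ is continuous, $G\ge V'$ everywhere, and $G(x)\le V(x)$,}\\
\text{then some $z$ satisfies $G(z)=V(z)=V(x)-\|z-x\|$.}
\end{gathered}
\end{equation}

\section{Manipulation}\label{sec:manip}

Proofs omitted from this section are in Appendix~\ref{app:manip}.

\subsection{Optimal sequential mechanism}

\begin{theorem}\label{thm:main}
For every norm, any $k$ linear criteria and every voting rule, some fixed-order mechanism with $k$ tests implements $H$. Under unanimity, the tests
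\begin{equation}\label{eq:waiver}
T_j=\big\{x:\ f_j(x)\ge\min\{1,f_{j+1}(x),\dots,f_k(x)\}\big\},\qquad j=1,\dots,k,
\end{equation}
do so. They give each qualified type $x$ the payoff $\min\{1,f_1(x),\dots,f_k(x)\}$, and no feasible general mechanism gives any type more.
\end{theorem}

The criteria may be put in any order. Each agency looks only at the attributes presented to it, and it needs no information from the other agencies.

Let $g_i=\max\{0,1-f_i\}$ be the cost of meeting the $i$th raised standard alone. Then $g_i\dto0$, and criterion $i$ holds if and only if $g_i\le1$. Under unanimity we want the passing cost to be $\max_i g_i$. The next lemma builds this maximum one term at a time.

\begin{lemma}\label{lem:max}
If $V\dto V'$ and $G$ is $1$-Lipschitz, then $\max\{V,G\}\dto\max\{V',G\}$.
\end{lemma}

\begin{proof}
If $V(x)\le G(x)$, take $y=x$. Otherwise apply \eqref{eq:stop} with $\max\{V',G\}$ in place of $G$, and take $y=z$.
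\end{proof}

Other voting rules also involve minima. Here we drop the criteria by rank: at each stage we discard the largest remaining value, whichever criterion it belongs to.

\begin{lemma}\label{lem:sort}
Let $g_1,\dots,g_m$ be functions such that each $g_i$ descends either to $0$ or to a minimum of functions $g_l$ with $l>i$. Let $g_{(1)}\ge\dots\ge g_{(m)}$ be their values sorted at each point, and put $g_{(m+1)}=0$. Let $\Phi$ be obtained from the $g_i$ by taking maxima and minima. Then
\[
W_j=\min\{\Phi,\ g_{(j+1)}\},\qquad j=0,\dots,m,
\]
is a ladder with $W_0=\Phi$.
\end{lemma}

At stage $j$, the agent reduces the $j$th largest value at unit rate until one of the smaller values meets it. The larger values cannot overtake it on the way, because none of them falls faster than he pays.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi=\min_{S\in\mathcal S}\max_{i\in S}g_i$, so that $\{\Phi\le1\}=H$. By Lemmas~\ref{lem:sort} and~\ref{lem:ladder}, $\Phi$ is the passing cost of a mechanism with $k$ tests.

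Under unanimity, put $W_j=\max\{0,g_{j+1},\dots,g_k\}$. Lemma~\ref{lem:max}, applied to $g_j\dto0$ with $G=W_j$, gives $W_{j-1}\dto W_j$. The set $\{W_{j-1}=W_j\}=\{g_j\le W_j\}$ is the test \eqref{eq:waiver}. The passing cost is therefore $W_0=1-\min\{1,f_1,\dots,f_k\}$.

Finally, take any feasible general mechanism. Unqualified types receive zero in it. Let $x\in H$ and $t>f_i(x)$. Some type at distance $t$ from $x$ violates criterion $i$, and that type can copy the strategy of $x$ at an extra cost of at most $t$. So the payoff of $x$ is at most $t$. It is thus at most $f_i(x)$ for every $i$, and it is also at most one.
\end{proof}

\subsection{Cheap talk and adaptive tests}

Theorem~\ref{thm:main} shows that communication is not needed for the first best. The same argument removes it from mechanisms that are not optimal.

A \emph{branching mechanism} is a finite rooted tree with a test on each edge. The agent chooses a path from the root to a leaf, and he is selected if he passes its tests in order. A finite menu of fixed-order mechanisms has this form. A finite deterministic procedure in which later tests depend on earlier results can also be put in this form: delete the branches that never lead to selection, and label each remaining result with the closure of the set of attributes that produce it. This leaves the infimum cost of selection unchanged.

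\begin{proposition}\label{prop:talk}
For every branching mechanism with $m$ edges, there is a fixed-order mechanism with $m$ tests in which every type has the same passing cost.
\end{proposition}

\subsection{Comparison to mechanisms with fewer stages}

Let $N(H)$ be the least number of tests in a fixed-order mechanism that implements $H$. Since a test may be any closed set, one stage can check any number of conditions. Even so, stages cannot be traded for more elaborate tests.

\begin{theorem}\label{thm:stages}
Consider unanimity, and suppose that $H$ has nonempty interior. Let $r$ be the rank of $w_1,\dots,w_k$.
\begin{enumerate}[(a)]
\item If the norm is smooth, then $N(H)\ge r$. In particular, $N(H)=k$ for linearly independent criteria. Moreover, for every $F$ with full support on $\R^d$ there is an $\varepsilon>0$ such that every fixed-order mechanism with fewer than $r$ tests misclassifies the agent with probability at least $\varepsilon$.
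\item For every norm, $N(H)\le\frac12(r+1)(\ell+2)^2$, where $\ell$ is the least nonnegative integer with $k\le2^\ell(r+1)$. Thus $N(H)=O(r\log^2(2k/r))$.
\item Some dependence on $k$ is unavoidable. In the Euclidean plane, for every $n\ge1$, there is a convex polygon with $3^n$ sides and $N(H)\ge n$.
\end{enumerate}
\end{theorem}

Part (a) follows from the next lemma. A type on the boundary of $H$ must spend the whole prize. The lemma says that a type on a face of codimension $j+1$ must still spend the whole prize if he is excused from the first $j$ tests.

\begin{lemma}\label{lem:faces}
Let $H$ be as in Theorem~\ref{thm:stages} and let the norm be smooth. Suppose a ladder of length $n$ has $W_0\le1$ on $H$ and $W_0=1$ on $\partial H$. Then, for $0\le j\le\min\{n,r-1\}$, we have $W_j=1$ on every face of $H$ of codimension $j+1$. Hence $n\ge r$.
\end{lemma}

The proof is by induction on $j$. Suppose the continuation cost fell below one on a face of codimension $j+1$. Nearby qualified types would then lie in balls of a fixed size whose interiors avoid all faces of codimension $j$. At a small scale such a ball looks like a half-space. But the faces of codimension $j$ generate the corner of $H$, so a half-space that avoids them also avoids the qualified types between them.

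For part (b), we choose half of the criteria so that, at every point, only a few of the others are more demanding than all of the chosen ones. Lemma~\ref{lem:sort} then removes the other half in a few stages, and we repeat.

\section{Investment}\label{sec:invest}

We now let the agent choose his technology at every move. He picks an investment $a$, at cost $C_I(a)$, and a manipulation $b$, at cost $C_M(b)$, where $C_I$ and $C_M$ are norms. His apparent attributes move by $a+b$ and his true attributes move by $a$. He is qualified if his final true attributes lie in $H$. The principal sees only apparent attributes, so the agent makes each apparent move $v$ in the cheapest way, at cost
\[
\|v\|:=\min_{a+b=v}\{C_I(a)+C_M(b)\}.
\]
This is again a norm. We assume that he uses pure investment whenever it is among the cheapest ways to make a move. Define
\[
E=\{e:\ C_I(e)=\|e\|=1\},\qquad D=\conv(E\cup\{0\}).
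\]
The set $E$ consists of the directions in which investment cannot be undercut. If manipulation is always strictly cheaper, then $D=\{0\}$. If investment is always cheaper, then $D$ is the unit ball.

\begin{theorem}\label{thm:invest}
Let $d\ge2$ and let $H$ be any closed set.
\begin{enumerate}[(a)]
\item No feasible general mechanism selects an initial type outside $H+D$ with positive probability.
\item For every compact set $S\subset\interior H+D$, some feasible fixed-order mechanism selects every type in $S$.
\end{enumerate}
In particular, if $H$ is convex with nonempty interior and $F$ has a density, then the value of \eqref{eq:P} over all general mechanisms is $F(H+D)$, and fixed-order mechanisms come arbitrarily close to it.
\end{theorem}

Sequencing produces the convex hull. An improvement that the agent would fake if it were required all at once can be split into steps that he prefers to carry out.

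For example, let $C_I=\|\cdot\|_1$ and $C_M=1.1\|\cdot\|_2$ in the plane, and let $H=\{x_1+x_2\ge0\}$. A threshold on $x_1+x_2$ induces only manipulation. However, $E$ consists of the four axis directions, so $D$ is the whole unit ball of $C_I$. By asking for one axis at a time, the principal does almost as well as if manipulation were impossible. The proof of the theorem is in Appendix~\ref{app:invest}.

\section{Robustness}\label{sec:robust}

We return to the manipulation setting. Omitted proofs are in Appendix~\ref{app:robust}.

\subsection{Robustness to tests and qualified region}

The tests in \eqref{eq:waiver} are unions of half-spaces. Some departure from convexity is needed, even with an unlimited number of stages.

\begin{proposition}\label{prop:convex}
Let $H$ be as in Theorem~\ref{thm:stages} with $r\ge2$, and let the norm be smooth. No fixed-order mechanism with convex tests implements $H$.
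\end{proposition}

We next enlarge the class of qualified regions. A \emph{linear decision tree} of depth $n$ starts with the single cell $X$. In each of $n$ rounds, every cell is either kept or split into two closed cells by a hyperplane through its interior. Some of the final cells are marked as accepting.

\begin{proposition}\label{prop:tree}
If $H\neq\varnothing$ is the union of the accepting cells of a linear decision tree of depth $n\ge1$, then $N(H)\le n$ for every norm.
\end{proposition}

So a manipulating agent can be screened in as many stages as there are linear questions that one would put, adaptively, to an honest agent. For instance, the closure of the set on which a ReLU network with $m$ hidden units is positive is implemented by $m+1$ tests. The tree splits on the input of each unit in turn, and then on the output.

For regions with no structure at all, we have the following.

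\begin{theorem}\label{thm:region}
Fix any norm.
\begin{enumerate}[(a)]
\item Let $H$ be any closed set, let $n\ge2$, and put $\rho=2^{2-n}$. There is a feasible fixed-order mechanism with $n$ tests that selects every type lying in a ball of radius $\rho$ contained in $H$.
\item Consider any fixed-order mechanism with $n$ tests. If every point of $X$ is within distance $a$ of a rejected type and within distance $b$ of a selected type, then $a+b\ge2^{1-n}$. Hence part (a) fails for every $\rho<2^{1-n}$.
\end{enumerate}
\end{theorem}

In part (a), errors occur only within distance $\rho$ of the boundary of $H$. If $H$ is a union of balls of radius $\rho$, there are no errors. The last $n-1$ tests charge every type between $1-\rho$ and $1$, which leaves him a budget of at most $\rho$ for the first test.

\subsection{Robustness to cost functions}

The first claim of Theorem~\ref{thm:main} needs neither translation invariance nor linear criteria.

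\begin{proposition}\label{prop:metric}
Let the cost of a move be the distance in a metric space in which closed balls are compact and any two points are joined by a path whose length is their distance. If each of $k$ criteria can be implemented alone by one test, then every voting rule over them can be implemented by $k$ tests in a fixed order.
\end{proposition}

The principal may also be unsure how costly manipulation is, as in \citet{fk}. Suppose the agent pays $\eta$ times the distance, where $\eta\ge1$ is his private information.

\begin{proposition}\label{prop:private}
Under unanimity, the tests \eqref{eq:waiver} select $(x,\eta)$ if and only if $\min_i f_i(x)\ge1-1/\eta$. No deterministic general mechanism that is feasible for all $\eta\ge1$ selects any other pair $(x,\eta)$.
\end{proposition}

The same tests thus remain optimal among these deterministic mechanisms, for every joint distribution of $x$ and $\eta$.

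\subsection{Robustness to objective}

A mechanism that implements $H$ is optimal for any weighting of false positives and false negatives. More generally, let the principal gain $\pi(x)$ from selecting type $x$ and zero from rejecting him.

\begin{corollary}
Suppose $\pi$ is $\kappa$-Lipschitz. For each $n\ge2$, some fixed-order mechanism with $n$ tests gives the principal a payoff within $\kappa\,2^{2-n}$ of her full-information payoff $\max\{\pi(x),0\}$, for every type $x$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:region}(a) to $H=\{\pi\ge0\}$. If $\pi(x)\ge\kappa\rho$, then $B(x,\rho)\subset H$, so $x$ is selected.
\end{proof}

\section{Discussions}

\paragraph{Monotone tests.}
Under \eqref{eq:waiver}, looking better on a later criterion can cost the agent his waiver. This feature cannot be removed. In the example of Section~\ref{sec:example}, suppose every test is monotone, so that raising an attribute never turns a pass into a failure. One move to the coordinatewise maximum of a path then passes all the tests at no greater cost. The mechanism is equivalent to a single stage, and Theorem~\ref{thm:stages}(a) applies.

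\paragraph{Scope of the lower bound.}
Smoothness matters in Theorem~\ref{thm:stages}(a): under the maximum norm, one test implements the positive orthant. The bound concerns fixed orders. We do not determine how many stages can be saved by lotteries that are revealed between tests. The bounds in parts (b) and (c) also leave a logarithmic gap.

\paragraph{Simplicity.}
The tests in \eqref{eq:waiver} are stated in terms of the criteria themselves. The tests behind Theorems~\ref{thm:invest} and~\ref{thm:region} are finely spaced and require precise measurement. Those two theorems describe the limits of what a fixed order can achieve with noiseless tests.

\section{Relation to the literature}

\paragraph{Literature on test design with a strategic agent.}
\citet{prs} show, for one-dimensional types, that an optimal test may require even qualified agents to falsify. \citet{cohen} introduce sequential screening with additive costs and defend against it by shifting each linear test. The closest paper is \citet{qs}, and two of its ideas are ingredients here. Its Theorem~2 attains the first best for two criteria in the plane with a cheap-talk menu, one item of which tests the side of the angle bisector on which the agent lies. For $k=2$, our first test is the union of such a bisector test and a raised standard. Its Propositions~3 and~4 attain the first best for convex regions by observing the agent's attributes and then choosing a second test that uses up his budget. We show that nothing has to be tailored to the agent, for any number of criteria and any voting rule, and we bound the number of stages this takes. Our results use a larger class of tests and do not identify the best mechanism made of half-spaces.

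\paragraph{Literature on strategic classification.}
Following \citet{hardt}, most of this literature studies a single classifier. \citet{bg} show that randomizing it can raise accuracy. \citet{tr} show that a single classifier cannot produce convex corners or small positive regions under Euclidean costs, so that universal approximation fails. Proposition~\ref{prop:tree} and Theorem~\ref{thm:region} restore it for fixed sequences of classifiers.

\paragraph{Literature on gaming and improvement.}
\citet{kr} characterize the efforts that a one-shot evaluation can induce as those with no cheaper substitute. Our set $E$ is the analogue of their condition. \citet{hhw} show, in a model where improvement carries over between rounds, that repeated evaluation enlarges the set of efforts that can be induced. \citet{ahmadi} study which targets a one-shot classifier should offer to agents who can both game and improve. Theorem~\ref{thm:invest} gives the optimal value over all mechanisms when the starting point is private and both kinds of change persist.

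\paragraph{Related techniques.}
Recursion \eqref{eq:bellman} is the offline dynamic program for metrical task systems \citep{bls}. Theorem~\ref{thm:stages}(a) parallels the result of \citet{rabin} that certifying $k$ independent linear inequalities takes $k$ queries. His bound comes from restricting the queries, whereas ours comes from the agent's incentives. Theorem~\ref{thm:stages}(b) uses nested $\varepsilon$-nets \citep{hw}, in the manner of conflict-free colorings \citep{hps}. The halving in Theorem~\ref{thm:region}(a) is the tent-map folding that \citet{telgarsky} uses for deep networks.

\section{Conclusion}

When manipulation costs are known, having many criteria need not cost the principal any accuracy. Agencies that act in a fixed order, one for each criterion, can select exactly the qualified types. Under unanimity it is enough for each agency to waive its raised standard when a later criterion is weaker, and with independent criteria and smooth costs no fixed arrangement with fewer stages works. Natural next questions are how much of this survives noise in the tests, and how many stages are needed when the agent can both manipulate and invest.

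\begin{thebibliography}{99}

\bibitem[Ahmadi et~al.(2022)]{ahmadi}
Ahmadi, S., H.~Beyhaghi, A.~Blum, and K.~Naggita (2022): ``On classification of strategic agents who can both game and improve,'' arXiv:2203.00124.

\bibitem[Borodin et~al.(1992)]{bls}
Borodin, A., N.~Linial, and M.~Saks (1992): ``An optimal on-line algorithm for metrical task system,'' \emph{Journal of the ACM}, 39, 745--763.

\bibitem[Braverman and Garg(2020)]{bg}
Braverman, M. and S.~Garg (2020): ``The role of randomness and noise in strategic classification,'' in \emph{Symposium on Foundations of Responsible Computing}.

\bibitem[Cohen et~al.(2023)]{cohen}
Cohen, L., S.~Sharifi-Malvajerdi, K.~Stangl, A.~Vakilian, and J.~Ziani (2023): ``Sequential strategic screening,'' in \emph{International Conference on Machine Learning}, 6279--6295.

\bibitem[Frankel and Kartik(2019)]{fk}
Frankel, A. and N.~Kartik (2019): ``Muddled information,'' \emph{Journal of Political Economy}, 127, 1739--1776.

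\bibitem[Hardt et~al.(2016)]{hardt}
Hardt, M., N.~Megiddo, C.~Papadimitriou, and M.~Wootters (2016): ``Strategic classification,'' in \emph{Innovations in Theoretical Computer Science}, 111--122.

\bibitem[Har-Peled and Smorodinsky(2005)]{hps}
Har-Peled, S. and S.~Smorodinsky (2005): ``Conflict-free coloring of points and simple regions in the plane,'' \emph{Discrete \& Computational Geometry}, 34, 47--70.

\bibitem[Harris et~al.(2021)]{hhw}
Harris, K., H.~Heidari, and Z.~S. Wu (2021): ``Stateful strategic regression,'' arXiv:2106.03827.

\bibitem[Haussler and Welzl(1987)]{hw}
Haussler, D. and E.~Welzl (1987): ``$\varepsilon$-nets and simplex range queries,'' \emph{Discrete \& Computational Geometry}, 2, 127--151.

\bibitem[Kleinberg and Raghavan(2019)]{kr}
Kleinberg, J. and M.~Raghavan (2019): ``How do classifiers induce agents to invest effort strategically?'' in \emph{ACM Conference on Economics and Computation}.

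\bibitem[Perez-Richet and Skreta(2022)]{prs}
Perez-Richet, E. and V.~Skreta (2022): ``Test design under falsification,'' \emph{Econometrica}, 90, 1109--1142.

\bibitem[Qiu and Shan(2025)]{qs}
Qiu, X. and L.~Shan (2025): ``Multi-dimensional test design,'' arXiv:2502.12264.

\bibitem[Rabin(1972)]{rabin}
Rabin, M.~O. (1972): ``Proving simultaneous positivity of linear forms,'' \emph{Journal of Computer and System Sciences}, 6, 639--650.

\bibitem[Telgarsky(2016)]{telgarsky}
Telgarsky, M. (2016): ``Benefits of depth in neural networks,'' in \emph{Conference on Learning Theory}.

\bibitem[Trachtenberg and Rosenfeld(2025)]{tr}
Trachtenberg, B. and N.~Rosenfeld (2025): ``Strategic classification with non-linear classifiers,'' arXiv:2505.23443.

\end{thebibliography}

\appendix

\section{Omitted proofs in Section~\ref{sec:manip} (manipulation)}\label{app:manip}

\subsection{Preparation: two properties of ladders}

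For lower bounds we work with the continuation payoffs $u_j=1-W_j$ of a ladder. They are $1$-Lipschitz, and $u_0\le u_1\le\dots\le u_n\equiv1$. By \eqref{eq:descend}, for every $j\ge1$ and every $x$ there is a $y$ such that
\begin{equation}\label{eq:step}
\rho:=u_{j-1}(y)=u_j(y)=u_{j-1}(x)+\|y-x\|,
\qquad\text{and hence}\qquad
u_j(x)\le2\rho-u_{j-1}(x).
\end{equation}
If $u_{j-1}(x)\ge0$, it follows that
\begin{equation}\label{eq:ball}
u_j(x)\le2\rho
\qquad\text{and}\qquad
\|y-x\|\le\rho\le\|y-z\|\quad\text{whenever }u_{j-1}(z)=0.
\end{equation}
Since $0\dto0$, a ladder can always be lengthened by appending zeros.

\begin{lemma}\label{lem:limit}
Consider a sequence of ladders $(W^m_0,\dots,W^m_n)$ such that $W_0^m(x_m)\le1$ for a bounded sequence of points $x_m$. Then a subsequence converges locally uniformly to a ladder.
\end{lemma}

\begin{proof}
The functions are $1$-Lipschitz and satisfy $0\le W_j^m\le W_0^m\le1+\|\cdot-x_m\|$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly. The limits are $1$-Lipschitz and ordered. Fix $j$ and $x$. The points $y_m$ given by \eqref{eq:descend} satisfy $\|y_m-x\|\le W^m_{j-1}(x)$, so they have a limit point. That point satisfies \eqref{eq:descend} for the limit functions.
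\end{proof}

\subsection{Sorting}

\begin{proof}[Proof of Lemma~\ref{lem:sort}]
The functions $\Phi$ and $g_{(j)}$ are built from the $g_i$ by maxima and minima, so they are $1$-Lipschitz. At each point, $\Phi$ equals one of the $g_i$. Hence $W_0=\Phi$, $W_m=0$, and $W_{j-1}\ge W_j$.

Fix $j$ and $x$. If $W_{j-1}(x)=W_j(x)$, take $y=x$. Otherwise $g_{(j+1)}(x)$ is strictly smaller than both $\Phi(x)$ and $a:=g_{(j)}(x)$. Since $\Phi(x)$ is one of the sorted values, $\Phi(x)\ge a$, and so $W_{j-1}(x)=a$. The set $I=\{l:g_l(x)\ge a\}$ has exactly $j$ elements. Let $G=\max_{l\notin I}g_l$, with $G=0$ if $j=m$. Then $G(x)<a$.

Let $i$ be the largest index with $g_i(x)=a$, and let $g'$ be the function to which $g_i$ descends. We claim that $g'\le G$ everywhere. This is clear if $g'=0$. Otherwise $g'$ is a minimum of functions with larger indices. One of them, say $g_l$, has $g_l(x)=g'(x)\le a$. By the choice of $i$, this inequality is strict. So $l\notin I$, and $g'\le g_l\le G$.

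By \eqref{eq:stop}, there is a $z$ with
\[
g_i(z)=G(z)=a-\|z-x\|=:b.
\]
The Lipschitz bound gives $\Phi(z)\ge b$, and $g_l(z)\ge b$ for all $l\in I$. Thus, at $z$, the $j$ functions indexed by $I$ have minimum $b$, while the remaining ones have maximum $b$. (If $j=m$, then $b=0$.) Therefore $g_{(j)}(z)=g_{(j+1)}(z)=b$, and
\[
W_j(z)=W_{j-1}(z)=b=W_{j-1}(x)-\|z-x\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:talk}]
Number the edges so that each precedes its descendants. Let $g_i(x)$ be the least cost, starting from $x$, of passing the test on edge $i$ and then the tests on some path from there to a leaf. Then $g_i$ satisfies \eqref{eq:bellman}, where $V'$ is the minimum of $g_l$ over the edges $l$ that immediately follow $i$, or $V'=0$ if there are none. So $g_i\dto V'$ by Lemma~\ref{lem:ladder}(a). The passing cost of the branching mechanism is the minimum $\Phi$ of the $g_i$ over the edges at the root. Apply Lemmas~\ref{lem:sort} and~\ref{lem:ladder}.
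\end{proof}

\subsection{The number of stages}

\begin{proof}[Proof of Lemma~\ref{lem:faces}]
We have $u_j\ge u_0\ge0$ on $H$. We show by induction that $u_j=0$ on every face of codimension $j+1$. For $j=0$ this is the hypothesis.

Let $j\ge1$, and let $Z$ be the union of the faces of codimension $j$, so that $u_{j-1}=0$ on $Z$. Let $x$ lie in the relative interior of a face of codimension $j+1$. By continuity it suffices to consider such points. Note that $x\in Z$. Suppose that $u_j(x)>0$.

\paragraph{Step 1: the corner at $x$.}
Let $\Gamma=\{v:\ x+tv\in H\text{ for all small }t>0\}$. This polyhedral cone has nonempty interior. Its quotient by its lineality space is a pointed cone of dimension $j+1$, which is generated by its extreme rays. Those rays correspond to the faces of $H$ of codimension $j$ that contain $x$. Hence $\Gamma$ is generated, as a convex cone, by
\[
\Gamma_0=\{v:\ x+tv\in Z\text{ for all small }t>0\}.
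\]
Fix $q\in\interior\Gamma$.

\paragraph{Step 2: a limiting ball.}
For small $t>0$, the point $x_t=x+tq$ lies in $H$. By \eqref{eq:ball}, there are $y_t$ and $\rho_t\le1$ with
\begin{equation}\label{eq:yt}
u_j(x_t)\le2\rho_t,\qquad \|x_t-y_t\|\le\rho_t\le\|z-y_t\|\quad\text{for all }z\in Z.
\end{equation}
Along a sequence $t\to0$, we have $y_t\to y$ and $\rho_t\to\rho\ge u_j(x)/2>0$. Since $x\in Z$, the limit satisfies
\[
\|x-y\|=\rho\le\|z-y\|\quad\text{for all }z\in Z.
\]

\paragraph{Step 3: a contradiction.}
Let $p\ne0$ be the gradient of the norm at $x-y$. Taking $z=x+sv$ with $v\in\Gamma_0$ and letting $s\downarrow0$ gives $p\cdot v\ge0$. So $p$ is nonnegative on $\Gamma$. Since $q$ is an interior point of $\Gamma$, we get $p\cdot q>0$.

On the other hand, let $p_t$ be the gradient of the norm at $x-y_t$. Convexity and \eqref{eq:yt} with $z=x$ give
\[
\|x-y_t\|+t\,p_t\cdot q\ \le\ \|x_t-y_t\|\ \le\ \|x-y_t\|,
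\]
so $p_t\cdot q\le0$. A convex function that is differentiable on an open set has a continuous gradient there. Hence $p\cdot q\le0$, a contradiction. This completes the induction.

Finally, $H$ has faces of every codimension from $1$ to $r$. If $n\le r-1$, then $u_n$ vanishes on a face of codimension $n+1$. This contradicts $u_n\equiv1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stages}(a)]
If a mechanism implements $H$, then $W_0\le1$ on $H$, and $W_0=1$ on $\partial H$ by continuity. Lemma~\ref{lem:faces} gives $N(H)\ge r$.

Now suppose that the error probability tends to zero along a sequence of mechanisms with fewer than $r$ tests. We may take their ladders to have length $r-1$. A fixed ball inside $H$ has positive probability, so it eventually contains a selected type. By Lemma~\ref{lem:limit}, a subsequence converges to a ladder $(W_0,\dots,W_{r-1})$.

If $W_0>1$ at an interior point of $H$, then a fixed open set of qualified types is eventually rejected. If $W_0<1$ at a point outside $H$, then a fixed open set of unqualified types is eventually selected. Both are impossible under full support. So $W_0\le1$ on $H$ and $W_0=1$ on $\partial H$, contrary to Lemma~\ref{lem:faces}.
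\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stages}(b)]
Let $g_i=\max\{0,1-f_i\}$, and write $G_I=\max_{i\in I}g_i$ for a nonempty set $I$ of criteria. Suppose $|I|=m>r+1$, and put
\[
t=\Big\lfloor(r+1)\log_2\frac{\mathrm e\,m}{r+1}\Big\rfloor .
\]

\paragraph{Step 1: choosing half of the criteria.}
Consider the sets $S(x,s)=\{i\in I:f_i(x)<s\}$ for $x\in X$ and $s\in\R$. Lowering $s$ slightly leaves such a set unchanged and makes $f_i(x)\neq s$ for all $i$. Each set is therefore determined by an open cell of the arrangement of the $m$ hyperplanes $\{(x,s):f_i(x)=s\}$. The $f_i$ depend on $x$ through $r$ linear coordinates, so we may regard this as an arrangement in $\R^{r+1}$. The number of sets is thus at most
\[
\sum_{l=0}^{r+1}\binom ml\le\Big(\frac{\mathrm e\,m}{r+1}\Big)^{r+1}<2^{t+1}.
\]
A uniformly random subset of $I$ of size $\lceil m/2\rceil$ misses a given set with more than $t$ elements with probability at most $2^{-(t+1)}$. Hence some $R\subset I$ of that size meets every $S(x,s)$ that has more than $t$ elements.

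\paragraph{Step 2: removing the other half.}
Let $g_{(1)}\ge g_{(2)}\ge\cdots$ be the sorted values of $(g_i)_{i\in I}$, followed by zeros. For each $x$, the set $\{i\in I:g_i(x)>G_R(x)\}$ equals $S(x,1-G_R(x))$ and is disjoint from $R$. It therefore has at most $t$ elements. This shows that $g_{(t+1)}\le G_R$.

Lemma~\ref{lem:sort} with $\Phi=G_I$ gives $g_{(j)}\dto g_{(j+1)}$ for all $j$. By Lemma~\ref{lem:max}, the functions $V_j=\max\{g_{(j+1)},G_R\}$ satisfy
\[
G_I=V_0\dto V_1\dto\cdots\dto V_t=G_R .
\]

\paragraph{Step 3: counting.}
If $m\le2^l(r+1)$ with $l\ge1$, then $t\le(r+1)(l+\frac32)$ and $|R|\le2^{l-1}(r+1)$. Start with all $k$ criteria and halve until at most $r+1$ remain. Remove the rest one at a time by Lemma~\ref{lem:max}. We obtain a ladder with $W_0=\max_ig_i$, whose length is at most
\[
(r+1)\Big(1+\sum_{l=1}^{\ell}\big(l+\tfrac32\big)\Big)\le\tfrac12(r+1)(\ell+2)^2.\qedhere
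\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stages}(c)]
Call a convex polygon $Q$ \emph{$n$-hard} if no ladder of length $n$ has $u_0\ge0$ on $Q$ and $u_0=0$ at its vertices. An $n$-hard polygon has $N(Q)>n$. Every triangle is $0$-hard. It thus suffices to turn an $n$-hard polygon $Q$ into an $(n+1)$-hard polygon with three times as many vertices.

At a vertex $p$ of $Q$, let $e_1$ and $e_2$ be the unit directions of the two edges leaving $p$. Replace each $p$ by the three points
\[
z_1=p+\lambda e_1,\qquad z_2=p+\tfrac{\lambda}{3}(e_1+e_2),\qquad z_3=p+\lambda e_2 .
\]
For small $\lambda>0$, the new points are the vertices of a convex polygon $Q_\lambda$. Each interior point of $Q$ lies in $Q_\lambda$ for all small $\lambda$.

Suppose that $Q_\lambda$ is not $(n+1)$-hard along a sequence $\lambda\to0$, and let $u_0^\lambda,\dots,u^\lambda_{n+1}$ be the payoffs of ladders that show this. Fix $p$, and let $c$ be the centroid of $z_1,z_2,z_3$. By \eqref{eq:ball}, there are $y$ and $\rho$ with $u_1^\lambda(c)\le2\rho$ and $\|y-c\|\le\rho\le\|y-z_i\|$ for $i=1,2,3$.

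The vectors $z_i-c$ positively span the plane. So the set of points at least as close to $c$ as to every $z_i$ is bounded, and it scales about $p$ in proportion to $\lambda$. Hence $\rho=O(\lambda)$ and $u_1^\lambda(c)\to0$, while $c\to p$.

Apply Lemma~\ref{lem:limit} to the ladders $(W_1^\lambda,\dots,W_{n+1}^\lambda)$, which have length $n$. The first payoff function of the limit is nonnegative on $Q$ and zero at every vertex of $Q$. This contradicts the $n$-hardness of $Q$.
\end{proof}

\section{Omitted proof in Section~\ref{sec:invest} (investment)}\label{app:invest}

\begin{proof}[Proof of Theorem~\ref{thm:invest}]
The sets $E$ and $D$ are compact and symmetric about the origin.

\paragraph{Part (a).}
The decision depends only on apparent attributes, messages and the principal's randomization. Under an optimal strategy, every move $(a,b)$ therefore satisfies $C_I(a)+C_M(b)=\|a+b\|$ almost surely. Since $\|a+b\|\le\|a\|+C_M(b)$ and $\|a\|\le C_I(a)$, this forces $C_I(a)=\|a\|$. Thus $a\in C_I(a)\,D$.

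Suppose type $x$ is selected with positive probability. His expected payoff is nonnegative, so with positive probability he is selected at a total cost of at most one. In that event his investments sum to a vector $v\in D$. Feasibility requires $x+v\in H$. Hence $x\in H+D$.

\paragraph{Part (b).}
If $E$ is empty, the agent never invests, and Theorem~\ref{thm:region}(a) with $n$ large proves the claim. Assume that $E$ and $S$ are nonempty.

\emph{Step 1: tracks.}
For $\varepsilon\in(0,1)$, let $O_\varepsilon$ be the set of points $p$ such that $\dist(p+v,X\setminus H)>\varepsilon$ for some $v\in(1-\varepsilon)D$. These sets are open, they grow as $\varepsilon$ decreases, and their union contains $\interior H+D$. By compactness, $S\subset O_\varepsilon$ for some $\varepsilon$. Choose a finite set $P\subset S$ such that every point of $S$ is at distance less than $\varepsilon$ from $P$. For each $p\in P$, choose $v_p$ as in the definition of $O_\varepsilon$.

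Since $E=-E$, we have $D=\conv E$. So $v_p=\sum_l\lambda_le_l$ for finitely many $e_l\in E$ and $\lambda_l\ge0$ with $\sum_l\lambda_l=1-\varepsilon$. Following these legs in turn gives a polygonal \emph{track} $\gamma_p:[0,1-\varepsilon]\to X$ from $p$ to $p+v_p$, whose velocity lies in $E$.

\emph{Step 2: separating the tracks.}
For $p\ne p'$, the curve $t\mapsto\gamma_p(t)-\gamma_{p'}(t)$ has Lebesgue measure zero, because $d\ge2$. We can therefore translate the tracks by arbitrarily small vectors so that no two are at the same point at the same time. For small translations, it remains true that every point of $S$ is at distance less than $\varepsilon$ from a starting point, and that every endpoint is at distance more than $\varepsilon$ from $X\setminus H$. Choose $\Delta>0$ with $\|\gamma_p(t)-\gamma_{p'}(t)\|\ge\Delta$ for all $t$ and all $p\ne p'$.

\emph{Step 3: the tests.}
Choose times $0=t_1<\dots<t_n=1-\varepsilon$ that include all corners of all tracks and have gaps smaller than $\Delta/2$. Let $T_j=\{\gamma_p(t_j):p\in P\}$. Between two consecutive tests, staying on a track costs $t_{j+1}-t_j$. Changing tracks costs at least $\Delta-(t_{j+1}-t_j)$, which is strictly more. So every cheapest path goes to a nearest starting point and follows its track. The passing cost is $\dist(x,T_1)+1-\varepsilon$, and every type in $S$ is selected.

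\emph{Step 4: feasibility.}
A selected type spends at most $\varepsilon$ on his first move, so its manipulated part $b$ has $\|b\|\le C_M(b)\le\varepsilon$. Every later move is a multiple of a vector in $E$, and he makes it by investing. His final true attributes are $\gamma_p(1-\varepsilon)-b$, which lie in $H$.

\paragraph{The value.}
If $H$ is convex with nonempty interior, then $\interior H+D$ is an open convex set with closure $H+D$. Its boundary has Lebesgue measure zero. When $F$ has a density, its compact subsets therefore have probability arbitrarily close to $F(H+D)$.
\end{proof}

\section{Omitted proofs in Section~\ref{sec:robust}}\label{app:robust}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
Suppose that convex tests $T_1,\dots,T_n$ implement $H$, with $n$ as small as possible. The continuation costs $W_j$ are convex, and $W_0=1$ on $\partial H$.

\emph{Step 1: $H\subset T_1$.}
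Let $x$ lie in a minimal face of $H$, and let $y\in T_1$ be an optimal first move from $x$. Since $u_0(x)=0$, we have $u_0(y)=\|y-x\|$. So the ball $B(y,\|y-x\|)$ is selected, and it lies in $H$. Because $r\ge2$, the set $H$ has two distinct supporting hyperplanes at $x$. A smooth ball of positive radius has only one. Hence $x=y\in T_1$.

Every point of $H$ is within distance one of the closed convex set $T_1$, so the recession cone of $H$ is contained in that of $T_1$. A polyhedron is the sum of the convex hull of its minimal faces and its recession cone. Thus $H\subset T_1$, and $W_1=W_0$ on $H$.

\emph{Step 2: $W_0<1$ somewhere in $\interior H$.}
Some test does not contain $H$, since otherwise $W_0=0$ on $H$. Let $T_j$ be the first such test. Then $W_{j-1}=W_0$ on $H$. Choose $x\in\interior H\setminus T_j$. The function $W_{j-1}$ strictly decreases along the optimal move from $x$ to $T_j$, which proves the claim.

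The convex function $W_1$ is thus below one at an interior point of $H$, at most one on $H$, and equal to one on $\partial H$. It must exceed one outside $H$. So $T_2,\dots,T_n$ implement $H$, which contradicts the choice of $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
Let $Z_l$ be the union of the boundaries of the cells after $l$ rounds, with $Z_0=\varnothing$. Put $u_j=\min\{1,\dist(\cdot,Z_{n-j})\}$. These functions are $1$-Lipschitz and increase with $j$, and $u_n\equiv1$. We check that the functions $1-u_j$ form a ladder.

Fix $j$ and $x$. Let $Q'$ be any cell after round $n-j+1$ that contains $x$, and let $Q$ be its parent. Within a cell, the distance to the union of the boundaries is the distance to that cell's own boundary. If $Q'=Q$, then $u_{j-1}(x)=u_j(x)$, and we take $y=x$. Otherwise $Q'=Q\cap\{f\ge0\}$ for an affine function $f$ whose linear part has dual norm one, and
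\[
u_{j-1}=\min\{f,u_j\}\quad\text{on }Q'.
\]
If $f(x)\ge u_j(x)$, take $y=x$. If not, move from $x$ in a direction that raises $f$ at unit rate, and let $y$ be the first point where $f=u_j$. It exists because $u_j\le1$. Before $y$ we have $u_j>f\ge0$, so the path does not meet $\partial Q$. Thus $y\in Q'$, and \eqref{eq:descend} holds.

Take the tests of this ladder, but replace $T_1=\{u_0=u_1\}$ by $T_1\cap H$. Type $x$ is selected if and only if $x\in B(y,u_0(y))$ for some $y\in T_1\cap H$. Such a ball lies in any accepting cell that contains $y$, so $x\in H$. Conversely, if $x$ lies in an accepting cell, the point $y$ constructed above for $j=1$ lies in the same cell. It satisfies $\|y-x\|=u_0(y)-u_0(x)\le u_0(y)$, so $x$ is selected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:region}]
Choose $w$ of dual norm one, and a unit vector $e$ with $w\cdot e=1$.

\paragraph{Part (a).}
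If $H$ contains no ball of radius $\rho$, reject everybody. Otherwise, for $l\ge0$, let
\[
s_l(x)=\dist\big(w\cdot x,\ 2^{1-l}\Z\big)\in[0,2^{-l}].
\]
These functions are $1$-Lipschitz, and $s_{l+1}\le s_l$. From any point, moving along $e$ or $-e$ raises $s_l$ at unit rate until it reaches $2^{-l}$. For $l\ge1$, the function $s_{l-1}$ also equals $2^{-l}$ at that point. Hence
\[
1-s_{n-2}\ \dto\ \cdots\ \dto\ 1-s_0\ \dto\ 0 .
\]
By Lemma~\ref{lem:ladder}, there are tests $T_2,\dots,T_n$ with passing cost $1-s$, where $s=s_{n-2}$ takes values in $[0,\rho]$. Let the first test be the closed set
\[
T_1=\{y:\ B(y,s(y))\subset H\}.
\]
Type $x$ is selected if and only if $x\in B(y,s(y))$ for some $y\in T_1$. The mechanism is therefore feasible.

Let $x\in B(c,\rho)\subset H$. Then $c\in T_1$, so $x$ is selected if $s(c)\ge\|c-x\|$. Otherwise the function $y\mapsto s(y)-\|y-x\|$ is nonnegative at $x$ and negative at $c$. It vanishes at some point $y$ on the segment between them. For this $y$,
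\[
x\in B(y,s(y))\subset B(c,\|c-x\|)\subset H,
\]
so $x$ is again selected.

\paragraph{Part (b).}
Since $u_0$ is $1$-Lipschitz, the hypothesis gives $-b\le u_0\le a$. Hence $u_j\ge-b$ for all $j$. Let $M_j=\sup u_j$. By \eqref{eq:step}, we have $M_j+b\le2(M_{j-1}+b)$. As $u_{n-1}=1$ on $T_n$,
\[
1\le M_{n-1}+b\le2^{n-1}(a+b).
\]

Now let $0<\rho<2^{1-n}$, and choose $b>0$ with $\rho+2b<2^{1-n}$. Let
\[
H=\{x:\ \dist(w\cdot x,\ 2(\rho+b)\Z)\le\rho\}.
\]
This set is a union of balls of radius $\rho$. Every point is within $b$ of $H$ and within $\rho+b$ of its complement. By the bound just proved, no mechanism with $n$ tests implements it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:metric}]
Compactness of closed balls ensures that the minimum in \eqref{eq:bellman} is attained. The stopping rule \eqref{eq:stop} holds with a shortest path in place of the segment. The proofs of Lemmas~\ref{lem:ladder} and~\ref{lem:sort} use nothing else beyond the triangle inequality. Let $g_i$ be the distance to the test that implements criterion $i$. Then $g_i\dto0$, and the criterion is the set $\{g_i\le1\}$. Apply Lemma~\ref{lem:sort} to $\Phi=\min_{S\in\mathcal S}\max_{i\in S}g_i$.
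\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:private}]
Under \eqref{eq:waiver}, the pair $(x,\eta)$ has passing cost $\eta\,(1-\min\{1,f_1(x),\dots,f_k(x)\})$. This gives the first claim.

Suppose a deterministic mechanism is feasible for all $\eta\ge1$ and selects $(x,\eta)$. If $\eta=1$, then $x\in H$, as required. Let $\eta>1$. The agent's path has length at most $1/\eta$. Every pair $(x',1)$ with $\|x'-x\|<1-1/\eta$ obtains a positive payoff by copying him, and so is selected. By feasibility, all such $x'$ lie in $H$. Hence $f_i(x)\ge1-1/\eta$ for every $i$.
\end{proof}

\end{document}
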